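\documentclass[a4paper,10pt]{article}
\usepackage{cite,amsmath,amssymb,amsthm,fullpage}

\newcommand{\bpow}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\cont}{\operatorname{cont}}
\newcommand{\res}{\operatorname*{res}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem*{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}

\title{A parity argument for BKP and projective Hurwitz numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Natanzon and Orlov proved that weighted numbers of branched covers of $\mathbb{RP}^2$ are generated by
hypergeometric tau functions of the BKP hierarchy of Kac and van de Leur. We give a short proof of this
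theorem which uses no characters, no fermions and no Pfaffians. It starts from the bialternant formula
and the Cauchy identity. The contribution of the cross-cap and the whole set of Hirota equations are both
reduced to the sum $1-1+1-\cdots$, taken over the symmetric difference of two finite sets.
\end{abstract}

\bigskip
\textbf{2020 Mathematics Subject Classification:} 05A15, 05E05, 14N10, 37K10

\section{Introduction}

Okounkov \cite{Ok} found that double Hurwitz numbers of the sphere are generated by a Toda lattice tau
function. Goulden and Jackson \cite{GJ}, and later Guay-Paquet and Harnad \cite{GPH}, extended this to
covers whose branch points carry general weights. Natanzon and Orlov \cite{NO} discovered the counterpart
for the projective plane. There the relevant hierarchy is the large BKP hierarchy of Kac and van de Leur
\cite{KvdL}, and the generating series is
\begin{equation}\label{tau}
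\tau_r(N,n,\bpow)=\sum_{\ell(\lambda)\le N} r_\lambda(n)\,s_\lambda(\bpow),\qquad
r_\lambda(n)=\prod_{(i,j)\in\lambda}r(n+j-i).
\end{equation}
Here $s_\lambda$ is the Schur function of the power sums $\bpow=(p_1,p_2,\dots)$, the number $j-i$ is the
content of the node $(i,j)$, and $\tau_r=0$ for $N<0$. The function $r$ on $\mathbb Z$ is arbitrary. Its values
may be numbers or formal series in parameters. The degree-counting parameter $c$ of \cite{NO} is a constant
factor of $r$.

For a partition $\Delta=(d_1,\dots,d_\ell)$ of $d$ put $\bpow_\Delta=p_{d_1}\cdots p_{d_\ell}$ and
$\ell^*(\Delta)=d-\ell$. Let $H(d;\Delta^{(1)},\Delta^{(2)},\dots)$ be the Hurwitz number of $d$-fold covers of
$\mathbb{RP}^2$ with the indicated profiles. For $\mu=(\mu_1,\dots,\mu_k)$ let
\begin{equation}\label{S}
S_\mu(d;\Delta)=\sum_{\ell^*(\Delta^{(1)})=\mu_1,\ \dots,\ \ell^*(\Delta^{(k)})=\mu_k}
H(d;\Delta^{(1)},\dots,\Delta^{(k)},\Delta).
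\end{equation}
We write $e_\mu=e_{\mu_1}\cdots e_{\mu_k}$ for a product of elementary symmetric polynomials. We prove the
main result of \cite{NO} in the following form.

\begin{Theorem}
{\rm(A)} Let $\rho$ be any polynomial with $\rho(y)=r(n+y)$ for all integers $|y|<d$, and expand
\[
\rho(y_1)\cdots\rho(y_d)=\sum_\mu f_\mu\, e_\mu(y_1,\dots,y_d).
\]
For $|\Delta|=d\le N$ the coefficient of $\bpow_\Delta$ in $\tau_r(N,n,\bpow)$ is the finite weighted sum of
projective Hurwitz numbers $\sum_\mu f_\mu S_\mu(d;\Delta)$.

{\rm(B)} Let the values of $r$ be invertible. Define $w_k$ and $g(n)$ by $w_0=g(0)=1$, $w_k=r(k)w_{k-1}$,
$g(n+1)=w_ng(n)$. Then $g(n)\tau_r(N,n,\bpow)$ solves the BKP Hirota equations {\rm(\ref{Hirota1})},
{\rm(\ref{Hirota2})} with two discrete times.
\end{Theorem}

Zeros of $r$ are treated in Remark \ref{zeros}. The two parametrizations of $r$ considered in \cite{NO}, and
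the Jack, Hall--Littlewood and Macdonald weights, are special cases.

The known proof has three ingredients. The first is the character formula of Mednykh and Pozdnyakova \cite{MP},
which rests on the Frobenius--Schur theory of real representations \cite{FS}. The second is an expression for
$r_\lambda$ through normalized characters. In \cite{NO} it is computed for each parametrization in turn; it can
also be taken from Jucys' theorem \cite{Ju}, as is done for the sphere in \cite{GPH}. The third is the fermionic
construction of the tau function by Orlov, Shiota and Takasaki \cite{OST}, which uses the spin module of
$O(2\infty+1)$ and the boson--fermion correspondence.

We replace the first and the third ingredients by one and the same observation, Lemma \ref{parity}: signs
alternate along the symmetric difference of two sets $A$ and $B$. When $B$ is a shift of $A$, this accounts for
the cross-cap. When $A$ and $B$ are arbitrary, it is the Hirota equation. The second ingredient is replaced by
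an induction on the number of sheets. The proof of the Theorem quotes only the textbook properties of Schur
functions listed at (\ref{bialt}) and (\ref{Cauchy}).

The statements of our lemmas are known in other language; what we offer is the route through them.
Lemma \ref{crosscap} is the Frobenius--Schur count of square roots in $S_d$. Gouyou-Beauchamps and Nadeau
\cite{GN} gave a combinatorial proof of the corresponding column sums by a signed correspondence for ribbon
tableaux. We also add and remove ribbons, but need no correspondence. Lemma \ref{cutjoin} is Goulden's
\cite{Go}. Lemma \ref{content} is a form of Jucys' theorem, and the commutator in its proof has been used by
Frenkel and Wang \cite{FW}, Lascoux and Thibon \cite{LT} and Lassalle \cite{La}. The residue computation in
Lemma \ref{residue} is of a kind familiar from matrix models \cite{AvM}; Carrell and Goulden \cite{CG} treated
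the KP bilinear identity without fermions by means of Bernstein operators. The link between the BKP equations
and the Cartan relations is noted in \cite{OST}, where it is attributed to Harnad. Written with symmetric
differences as in \cite{We}, these relations become Lemma \ref{parity} when all Pfaffians equal $1$.

The paper is organized as follows. Section \ref{sec-Hurwitz} treats covers with one branch point, and Section
\ref{sec-content} shows that a further branch point produces a content product. Parts (A) and (B) are proved in
Sections \ref{sec-weighted} and \ref{sec-BKP}. Section \ref{sec-examples} lists the special cases. The Appendix
matches our formulas with those of \cite{NO} and is not used in the proof of the Theorem.

\section{Hurwitz numbers}\label{sec-Hurwitz}

\subsection{Definitions}

Let $C_\Delta\subset S_d$ be the class of cycle type $\Delta$, and let $z_\Delta=d!/|C_\Delta|$. Covers may be
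disconnected and are counted with weight $1/|\mathrm{Aut}|$. In terms of monodromy,
\[
H(d;\Delta^{(1)},\dots,\Delta^{(F)})=\frac1{d!}\,
\#\{(R,X_1,\dots,X_F):\ R\in S_d,\ X_i\in C_{\Delta^{(i)}},\ R^2X_1\cdots X_F=1\}.
\]
The covering surface has Euler characteristic $d-\sum_i\ell^*(\Delta^{(i)})$. For the covers counted by
(\ref{S}) this is $\ell(\Delta)-|\mu|$.

Set $\deg p_m=m$ and $\partial_m=\partial/\partial p_m$. For $\sigma\in C_\Delta$ write
$\bpow_\sigma=\bpow_\Delta$ and $\ell(\sigma)=\ell(\Delta)$. On homogeneous polynomials of degree $d$ define
\[
W_\Delta\,\bpow_\sigma=\sum_{\pi\in C_\Delta}\bpow_{\sigma\pi}.
\]
These operators are well defined and commute, because class sums are central in the group algebra.
The permutation $X_F$ is inverse to $R^2X_1\cdots X_{F-1}$ and so has the same cycle type. Hence
\begin{equation}\label{HW}
\sum_{|\Delta|=d}H(d;\Delta^{(1)},\dots,\Delta^{(k)},\Delta)\,\bpow_\Delta
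=W_{\Delta^{(1)}}\cdots W_{\Delta^{(k)}}Z_d,\qquad Z_d=\frac1{d!}\sum_{R\in S_d}\bpow_{R^2}.
\end{equation}

\subsection{Schur functions and finite sets}

We label a partition $\lambda$ with $\ell(\lambda)\le N$ by the set
$A=\{k_1>\dots>k_N\}\subset\mathbb Z_{\ge0}$, where $k_i=\lambda_i+N-i$, and write $s_A=s_\lambda$. For
$x=(x_1,\dots,x_N)$ let $p_m(x)=\sum_ix_i^m$ and $\delta(x)=\prod_{i<j}(x_i-x_j)$. The $s_\lambda$ are homogeneous
of degree $|\lambda|$, form a basis of $\mathbb Q[\bpow]$, and satisfy \cite[I.3, I.4]{Mac}
\begin{gather}
\delta(x)\,s_A(\bpow(x))=\det\big(x_i^{k_j}\big),\qquad s_\lambda(\bpow(x))=0\ \text{ if }\ell(\lambda)>N,
\label{bialt}\\
\exp\sum_{m>0}\frac{p_mq_m}{m}=\sum_\Delta\frac{\bpow_\Delta\bq_\Delta}{z_\Delta}
=\sum_\lambda s_\lambda(\bpow)s_\lambda(\bq).\label{Cauchy}
\end{gather}
A polynomial in $\bpow$ of degree at most $N$ is determined by its values at $\bpow(x)$.

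Extend $s_{(k_1,\dots,k_N)}=s_A$ antisymmetrically to all $\bk\in\mathbb Z^N$, with $s_\bk=0$ if some entry is
negative. Put $V(\bpow,z)=\sum_{m>0}p_mz^m/m$. Taking $\bq=\bpow(x)$ in (\ref{Cauchy}) we get
\begin{equation}\label{K}
K(x;\bpow):=\delta(x)\prod_{i=1}^Ne^{V(\bpow,x_i)}=\sum_\bk s_\bk(\bpow)\,x_1^{k_1}\cdots x_N^{k_N}.
\end{equation}
Multiplying (\ref{bialt}) by $p_m(x)$, and differentiating (\ref{K}), we get for $N\ge|\lambda|+m$
\begin{equation}\label{updown}
p_ms_A=\sum_is_{(k_1,\dots,k_i+m,\dots,k_N)},\qquad m\partial_ms_A=\sum_is_{(k_1,\dots,k_i-m,\dots,k_N)}.
\end{equation}

Denote the symmetric difference by $A\oplus B$, abbreviate $A\oplus\{k\}$ to $A\oplus k$, and put
\[
\ep_k(A)=(-1)^{\#\{a\in A:\ a>k\}},\qquad \odd(m)=\tfrac12\big(1-(-1)^m\big).
\]

\begin{Lemma}\label{parity}
For any finite sets of integers $A$ and $B$,
\[
\sum_{k\in A\oplus B}\ep_k(A)\,\ep_k(B)=\odd(|A|+|B|).
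\]
\end{Lemma}

\begin{proof}
We have $\ep_k(A)\ep_k(B)=\ep_k(A\oplus B)$. Read from the largest $k$ downwards, the sum is $1-1+1-\cdots$.
The number of terms is congruent to $|A|+|B|$ modulo $2$.
\end{proof}

\subsection{Covers with one branch point}

\begin{Lemma}\label{crosscap}
$Z_d=\sum_{|\lambda|=d}s_\lambda$.
\end{Lemma}

\begin{proof}
Define two linear functionals on $\mathbb Q[\bpow]$ by $\chi(\bpow_\sigma)=\#\{R:R^2=\sigma\}$ and
$\psi(s_\lambda)=1$. Both take the value $1$ at $1$. We show that both satisfy the recursion
\begin{equation}\label{rec}
\phi(p_mf)-\phi(m\partial_mf)=\odd(m)\,\phi(f).
\end{equation}

Mark an $m$-cycle of $\sigma$. A square root $R$ commutes with $\sigma$, so it either preserves the support of
this cycle or exchanges it with the support of another $m$-cycle. In the first case $R$ acts there as $\sigma^j$
with $2j\equiv1\pmod m$, which gives $\odd(m)$ choices. In the second case $R$ is determined on the two supports
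by the image of one point, which gives $m$ choices for each other $m$-cycle. This is (\ref{rec}) for $\chi$.

For $\psi$ take $f=s_A$ with $N\ge|\lambda|+m$, so that $A\supset\{0,\dots,m-1\}$. The set
$B=\{k\ge0:k+m\in A\}$ has $N-m$ elements. The nonzero terms of the first sum in (\ref{updown}) replace $k$ by
$k+m$, where $k\in A\setminus B$. Those of the second replace $k+m$ by $k$, where $k\in B\setminus A$. In either
case the value of $\psi$ on the term is the reordering sign $(-1)^{\#\{a\in A:\ k<a<k+m\}}$. On the other hand,
\[
\ep_k(A)\ep_k(B)=(-1)^{\#\{a\in A:\ k<a\le k+m\}}.
\]
This equals the reordering sign in the first case and its negative in the second. So the left side of
(\ref{rec}) is the sum in Lemma \ref{parity}, which is $\odd(2N-m)=\odd(m)$.

By induction on the degree, $\chi=\psi$. Apply this functional to the variables $\bq$ in (\ref{Cauchy}). In
degree $d$ the middle expression becomes $Z_d$, and the last one becomes $\sum_{|\lambda|=d} s_\lambda$.
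\end{proof}

\section{Content products}\label{sec-content}

Let $\Gamma=(2,1^{d-2})$. The operators
\[
W=W_\Gamma,\qquad \cA=\sum_{|\Delta|=d}a^{\ell(\Delta)}W_\Delta
\]
add, respectively, a simple branch point and an arbitrary branch point with weight $a$ for each preimage.
Here $a$ is a number, and $W=0$ in degrees $d\le1$.

\begin{Lemma}\label{cutjoin}
$Ws_\lambda=\Big(\sum_{(i,j)\in\lambda}(j-i)\Big)s_\lambda$.
\end{Lemma}

\begin{proof}
A transposition cuts one cycle or joins two. Therefore
\[
2W=\sum_{u,v\ge1}\big((u+v)p_up_v\partial_{u+v}+uv\,p_{u+v}\partial_u\partial_v\big).
\]
Substitute $\bpow=\bpow(x)$ with $N\ge d=|\lambda|$, and put $D_i=x_i\,\partial/\partial x_i$. Then
\begin{gather*}
\sum_iD_i^2f=\sum_{u,v\ge1}uv\,p_{u+v}\partial_u\partial_vf+\sum_{m\ge1}m^2p_m\partial_mf,\\
2\sum_i\frac{D_i\delta}{\delta}\,D_ip_m=2m\sum_{i<j}\frac{x_i^{m+1}-x_j^{m+1}}{x_i-x_j}
=m\sum_{u=1}^{m-1}p_up_{m-u}+m(2N-m-1)p_m.
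\end{gather*}
Hence, for $f$ homogeneous of degree $d$,
\[
\delta^{-1}\sum_iD_i^2(\delta f)=\Big(2W+(2N-1)d+\sum_i(N-i)^2\Big)f.
\]
For $f=s_\lambda$ the left side is $\sum_i(\lambda_i+N-i)^2s_\lambda$, by (\ref{bialt}). So the eigenvalue of $2W$
is $\sum_i\lambda_i(\lambda_i+1-2i)=2\sum_{(i,j)\in\lambda}(j-i)$.
\end{proof}

\begin{Lemma}\label{content}
$\cA s_\lambda=(a)_\lambda\, s_\lambda$, where $(a)_\lambda=\prod_{(i,j)\in\lambda}(a+j-i)$.
\end{Lemma}

\begin{proof}
We add one sheet. Regarding $\sigma\in S_d$ as an element of $S_{d+1}$ multiplies $\bpow_\sigma$ by $p_1$. Every
element of $S_{d+1}$ is uniquely either $\pi$ or $\pi\cdot(i\ \,d{+}1)$, with $\pi\in S_d$ and $i\le d$. It has
$\ell(\pi)+1$ or $\ell(\pi)$ cycles, respectively. Since
$\sum_{i\le d}\bpow_{\sigma\pi\cdot(i\ d+1)}=(Wp_1-p_1W)\,\bpow_{\sigma\pi}$, we obtain
\[
\cA\,p_1=(ap_1+Wp_1-p_1W)\,\cA.
\]

The claim is trivial for the empty partition. Suppose it holds for $\mu$, and apply the last identity to $s_\mu$.
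By (\ref{updown}), $p_1s_\mu=\sum_\lambda s_\lambda$, where $\lambda$ runs over the diagrams obtained by adding one
node to $\mu$. Lemma \ref{cutjoin} then gives
\[
\sum_\lambda\big(\cA s_\lambda-(a)_\lambda s_\lambda\big)=0.
\]
The added nodes have distinct contents, and $\cA$ commutes with $W$. So the summands lie in distinct eigenspaces
of $W$, and each of them vanishes.
\end{proof}

\section{Weighted sums of Hurwitz numbers}\label{sec-weighted}

Let $\cont\lambda$ be the list of the $d=|\lambda|$ contents of $\lambda$. It lies in the cube $|y_i|<d$ of
$\mathbb Z^d$. By interpolation and symmetrization, any symmetric function $f$ on $\mathbb Z^d$ agrees on this cube
with a symmetric polynomial $\sum_\mu f_\mu e_\mu$. Put
\[
H_f(d;\Delta)=\sum_\mu f_\mu\,S_\mu(d;\Delta).
\]

\begin{Proposition}\label{PropA}
For every symmetric function $f$ on $\mathbb Z^d$,
\[
\sum_{|\lambda|=d}f(\cont\lambda)\,s_\lambda(\bpow)=\sum_{|\Delta|=d}H_f(d;\Delta)\,\bpow_\Delta.
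\]
In particular, $H_f$ does not depend on the interpolating polynomial.
\end{Proposition}

\begin{proof}
By linearity let $f=e_\mu$. Comparing coefficients of $a^{d-k}$ in Lemma \ref{content}, we see that
$E_k=\sum_{\ell^*(\Delta)=k}W_\Delta$ multiplies $s_\lambda$ by $e_k(\cont\lambda)$. By (\ref{HW}) the right side is
$E_{\mu_1}E_{\mu_2}\cdots Z_d$. By Lemma \ref{crosscap} this is the left side.
\end{proof}

Take $f=\prod_ir(n+y_i)$ and note that the condition $\ell(\lambda)\le N$ is automatic for $|\lambda|\le N$.
This proves part (A) of the Theorem.

\section{BKP tau functions}\label{sec-BKP}

\subsection{Hirota equations}

Let $\bpow\pm[z^{-1}]$ denote the sequence $(p_m\pm z^{-m})_{m>0}$, and let $\res_z$ denote the coefficient of
$z^{-1}$. For two sequences of series $F=(F_N)$ and $G=(G_N)$ put
\begin{align*}
\cH_{N',N}(F,G)={}&\res_z\,z^{N'-N-2}e^{V(\bpow'-\bpow,z)}F_{N'-1}(\bpow'-[z^{-1}])\,G_{N+1}(\bpow+[z^{-1}])\\
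&+\res_z\,z^{N-N'-2}e^{V(\bpow-\bpow',z)}F_{N'+1}(\bpow'+[z^{-1}])\,G_{N-1}(\bpow-[z^{-1}]).
\end{align*}
This is a well-defined formal series in $\bpow,\bpow'$. Indeed, homogeneous components of $F$ and $G$ contribute a
homogeneous polynomial whose degree is the sum of their degrees plus a constant.

Given $\tau(N,n,\bpow)$ and an integer $L$, put
\[
\tau_N=\tau(N,N+L,\bpow),\qquad \hat\tau_N=\tau(N-1,N+L,\bpow).
\]
The Hirota equations are, for all $L,N,N'$,
\begin{align}
\cH_{N',N}(\tau,\tau)&=\odd(N+N')\,\tau_{N'}(\bpow')\tau_N(\bpow),\label{Hirota1}\\
\cH_{N',N}(\hat\tau,\tau)&=\odd(N+N'+1)\,\hat\tau_{N'}(\bpow')\tau_N(\bpow)
-(-1)^{N+N'}\tau_{N'}(\bpow')\hat\tau_N(\bpow).\label{Hirota2}
\end{align}
The first is the hierarchy of Kac and van de Leur \cite{KvdL,LO}. The second connects neighbouring values of the
additional discrete time of \cite{OST}; see also Appendix \ref{app-Hirota}.

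\begin{Lemma}\label{residue}
For finite sets $A,B\subset\mathbb Z_{\ge0}$,
\[
\res_z\,z^{|A|-|B|}e^{V(\bpow'-\bpow,z)}s_A(\bpow'-[z^{-1}])\,s_B(\bpow+[z^{-1}])
=\sum_{k\in B\setminus A}\ep_k(A)\ep_k(B)\,s_{A\oplus k}(\bpow')\,s_{B\oplus k}(\bpow).
\]
\end{Lemma}

\begin{proof}
Take lists $x'$ and $x$ of $|A|$ and $|B|$ variables. Since $e^{V(\pm[z^{-1}],u)}=(1-u/z)^{\mp1}$,
\[
z^{|A|-|B|}K(x';\bpow'-[z^{-1}])\,K(x;\bpow+[z^{-1}])
=\frac{\prod_j(z-x'_j)}{\prod_i(z-x_i)}\,K(x';\bpow')\,K(x;\bpow),
\]
with the fraction expanded at $z=\infty$. Multiply by $e^{V(\bpow'-\bpow,z)}$, which is a polynomial in $z$ in each
degree in $\bpow,\bpow'$. The coefficient of $z^{-1}$ is then the sum of the residues at the points $z=x_i$. By the
product form of $K$ in (\ref{K}), this sum is
\[
\sum_i(-1)^{i-1}K(x_i,x';\bpow')\,K(x\setminus x_i;\bpow).
\]
Extract the monomial whose exponents in $x'$ and $x$ are the elements of $A$ and $B$ in decreasing order. If $k$ is
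the $i$-th largest element of $B$, then $(-1)^{i-1}=\ep_k(B)$. The factor $K(x_i,x';\bpow')$ contributes
$s_{(k,A)}(\bpow')$, which is $0$ for $k\in A$ and $\ep_k(A)s_{A\oplus k}(\bpow')$ otherwise.
\end{proof}

\subsection{The hypergeometric solution}

\begin{Proposition}\label{PropB}
The function $\tau(N,n,\bpow)=g(n)\tau_r(N,n,\bpow)$ satisfies {\rm(\ref{Hirota1})} and {\rm(\ref{Hirota2})}.
\end{Proposition}

\begin{proof}
Let $n=N+L$. The $i$-th row of $\lambda$ contributes $w_{L+k_i}/w_{n-i}$ to $r_\lambda(n)$, and
$g(n)=g(L)w_L\cdots w_{n-1}$. Put $w(A)=g(L)\prod_{k\in A}w_{L+k}$. Let $\theta(A)=1$ if $0\in A$, and
$\theta(A)=0$ otherwise. Then
\[
\tau_N=\sum_{|A|=N}w(A)\,s_A,\qquad \hat\tau_N=\sum_{|A|=N}\theta(A)\,w(A)\,s_A.
\]
The second formula holds because $0\in A$ means $\ell(\lambda)\le N-1$.

Let $F_N=\sum_{|A|=N}\alpha(A)w(A)s_A$, where $\alpha$ is $1$ or $\theta$. We compute the coefficient of
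$s_A(\bpow')s_B(\bpow)$ in $\cH_{N',N}(F,\tau)$, where $|A|=N'$ and $|B|=N$. By Lemma \ref{residue}, the first
residue contributes one term for each $k\in A\setminus B$, coming from the pair $(A\oplus k,B\oplus k)$. The second
residue is the first with the two factors interchanged, and it contributes one such term for each
$k\in B\setminus A$. Passing $k$ from one set to the other changes neither the signs $\ep_k$ nor the product
$w(A)w(B)$. So the coefficient is
\begin{equation}\label{coef}
w(A)\,w(B)\sum_{k\in A\oplus B}\ep_k(A)\,\ep_k(B)\,\alpha(A\oplus k).
\end{equation}

For $\alpha=1$, Lemma \ref{parity} gives (\ref{Hirota1}).

For $\alpha=\theta$ we have $\theta(A\oplus k)=\theta(A)$ unless $k=0$. The term $k=0$ is present exactly when
$\theta(A)\ne\theta(B)$. It is the last term of the alternating sum, so its sign is $-(-1)^{N+N'}$, and it carries
$\theta(B)$ in place of $\theta(A)$. Thus the sum in (\ref{coef}) equals
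\[
\odd(N+N')\,\theta(A)-(-1)^{N+N'}\big(\theta(B)-\theta(A)\big)
=\odd(N+N'+1)\,\theta(A)-(-1)^{N+N'}\theta(B).
\]
This is (\ref{Hirota2}).
\end{proof}

This is part (B), and the Theorem is proved.

\begin{Remark}\label{zeros}
Each $g(n)$ is a Laurent monomial in the values of $r$. Cancel the common factor of these monomials in
(\ref{Hirota1}) or (\ref{Hirota2}), clearing denominators. Every coefficient of the resulting equation for $\tau_r$
is a polynomial identity in the values of $r$. It therefore holds also when $r$ has zeros.
\end{Remark}

\begin{Remark}
Let $N,N'\to\infty$ with $n$ and $N'-N$ fixed. Each coefficient of the equations stabilizes. So they also hold for
the series (\ref{tau}) without the restriction on $\ell(\lambda)$, which generates Hurwitz numbers in all degrees.
\end{Remark}

\section{BKP tau functions generating Hurwitz numbers}\label{sec-examples}

Each generating function of \cite{NO} below is obtained by expanding $f=\prod_ir(n+y_i)$ in its parameters and
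applying Proposition \ref{PropA}. The identities hold in degrees $d\le N$.

\subsection{Parametrization I}

Let $r(x)=c\exp V(\zeta,hx)$ and $P_m=\sum_iy_i^m$. For $n=0$,
\[
f=c^d\exp\sum_{m>0}\frac{\zeta_mh^m}{m}P_m=c^d\sum_\mu \frac{h^{|\mu|}\zeta_\mu}{z_\mu}P_\mu .
\]
For general $n$ replace $y_i$ by $n+y_i$. With $\mathtt C_\mu=H_{P_\mu}$ and $h^{-1}\bpow=(p_1/h,p_2/h,\dots)$ we get
\[
\tau_r(N,0,h^{-1}\bpow)=\sum_{d,\ |\Delta|=d}\ \sum_\mu c^d\,h^{|\mu|-\ell(\Delta)}\,
\frac{\zeta_\mu}{z_\mu}\,\mathtt C_\mu(d;\Delta)\,\bpow_\Delta.
\]
The weights are given by the Girard--Newton formula
\[
P_m=m\sum_{|\nu|=m}(-1)^{\ell^*(\nu)}\frac{(\ell(\nu)-1)!}{\prod_i m_i(\nu)!}\,e_\nu,
\]
where $m_i(\nu)$ is the number of parts equal to $i$. Only $S_\nu$ with $|\nu|=|\mu|$ enter $\mathtt C_\mu$, so the
power of $1/h$ is the Euler characteristic of the cover.

\medskip
\textbf{Example Ia.} If $\zeta_m=0$ for $m>1$, only the numbers
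$\mathtt C_{(1^b)}(d;\Delta)=H(d;\Gamma,\dots,\Gamma,\Delta)$, with $b$ simple branch points, survive. This is the
projective version of Okounkov's series.

\textbf{Example Ib.} For $r(x)=\prod_{s=1}^k(a_s+x)$ we have $f=\prod_s\sum_j(a_s+n)^{d-j}e_j$. The coefficient of
$\bpow_\Delta\prod_s(a_s+n)^{d-\mu_s}$ in $\tau_r$ is therefore $S_\mu(d;\Delta)$. If every $\mu_s$ is $1$ or $d-1$,
this is a single Hurwitz number, with simple and maximally ramified branch points.

\textbf{Example Ic.} For $r(x)=\prod_s(1-u_sx)^{-1/\alpha}$ and $n=0$, the Cauchy identity for Jack polynomials
\cite[VI.10]{Mac} reads $f=\sum_\mu P^{(\alpha)}_\mu(u)Q^{(\alpha)}_\mu(y)$. So the coefficient of $\bpow_\Delta$ is
$\sum_\mu P_\mu^{(\alpha)}(u)H_{Q_\mu^{(\alpha)}}(d;\Delta)$.

\subsection{Parametrization II}

Let $t\ne0$ and $r(x)=c\,t^{\xi_0x}\exp\sum_{m\ne0}\xi_mt^{mx}/m$. Then
\[
f=c^d\,t^{\xi_0(nd+P_1)}\exp\sum_{m\ne0}\frac{\xi_mt^{mn}}{m}\,T(t^m),\qquad T(t)=\sum_it^{y_i}.
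\]
On the cube $|y_i|<d$ the binomial theorem gives
\[
T(t)=t^{1-d}\sum_{j=0}^{2d-2}(t-1)^j\sum_i\binom{y_i+d-1}{j}.
\]
So the weights are explicit and the sums of Hurwitz numbers are finite for every $t\neq0$. No expansion near $t=1$
is needed. For a product of several such functions $r$, with parameters $t_s$, the functions $f$ multiply.

\medskip
\textbf{Example IIa.} Let $\xi_m=0$ for $m\le0$, and put $\mathtt K_\mu=H_{T(t^{\mu_1})T(t^{\mu_2})\cdots}$. Then
\[
\tau_r(N,n,\bpow)=\sum_{d,\ |\Delta|=d}\ \sum_\mu c^d\,t^{n|\mu|}\,\frac{\xi_\mu}{z_\mu}\,
\mathtt K_\mu(d;\Delta)\,\bpow_\Delta.
\]

\textbf{Example IIb.} In addition let $\xi_m=\frac{1-t^m}{1-q^m}\sum_su_s^m$ for $m>0$. The Cauchy identity for
Macdonald polynomials \cite[VI.4]{Mac} reads
$f=c^d\sum_\mu t^{n|\mu|}P_\mu^{q,t}(u)\,Q_\mu^{q,t}(t^{y_1},\dots,t^{y_d})$. With
$\mathtt M_\mu=H_{Q_\mu^{q,t}(t^{y_1},\dots,t^{y_d})}$ we get
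\[
\tau_r(N,n,\bpow)=\sum_{d,\ |\Delta|=d}\ \sum_\mu c^d\,t^{n|\mu|}P_\mu^{q,t}(u)\,\mathtt M_\mu(d;\Delta)\,\bpow_\Delta.
\]
The case $q=0$ gives the Hall--Littlewood weights. The choice $\xi_m=\alpha^{-1}\sum_su_s^m$ gives in the same way
the Jack weights $Q_\mu^{(\alpha)}(t^{y_1},\dots,t^{y_d})$.

\appendix

\section{The form of the Hirota equations}\label{app-Hirota}

Equation (\ref{Hirota1}), and equation (\ref{Hirota2}) with $N'$ replaced by $N'+1$, are the two bilinear identities
in Appendix A of the arXiv text of \cite{NO}, after the following misprints there are corrected. In the factors
depending on $\bpow'$, the letter $n$ must be read as $n+N'-N$. The right side of the identity connecting different
values of $n$ needs the sign $(-1)^{N+N'}$. Both corrections are already forced by the case $N'=1$, $N=0$. Finally,
one argument $\bpow'-[z^{-1}]$ in the other identity must be $\bpow-[z^{-1}]$.

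\section{The weights in terms of characters}

The contents determine the diagram, so for generic $a$ the operator $\cA$ has simple spectrum in each degree. As
$W_\Delta$ commutes with $\cA$, we have $W_\Delta s_\lambda=\varphi_\lambda(\Delta)s_\lambda$ for some numbers
$\varphi_\lambda(\Delta)$. Expand both sides of $W_\Delta\,p_1^d/d!=\bpow_\Delta/z_\Delta$ in Schur functions by
(\ref{Cauchy}). With $\bpow_\infty=(1,0,0,\dots)$ this gives
\[
s_\lambda(\bpow)=s_\lambda(\bpow_\infty)\sum_{|\Delta|=d}\varphi_\lambda(\Delta)\,\bpow_\Delta .
\]
Thus $\varphi_\lambda$ is the normalized character of \cite{NO}, where $s_\lambda(\bpow_\infty)$ is written as
$\dim\lambda/d!$. Lemma \ref{crosscap} and Proposition \ref{PropA} now read
\[
H(d;\Delta^{(1)},\dots,\Delta^{(F)})=\sum_{|\lambda|=d}\frac{\dim\lambda}{d!}\prod_i\varphi_\lambda(\Delta^{(i)}),
\qquad
H_f(d;\Delta)=\sum_{|\lambda|=d}\frac{\dim\lambda}{d!}\,\varphi_\lambda(\Delta)\,f(\cont\lambda).
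\]
The first is the Mednykh--Pozdnyakova formula for $\mathbb{RP}^2$. The second is the definition of the weighted sums
in \cite{NO}, so our $\mathtt C_\mu$, $\mathtt K_\mu$, $\mathtt M_\mu$ coincide with the ones there.

One more family appears in \cite{NO}. For $t$ nonzero and not a root of unity put $p_m(q,t)=(1-q^m)/(1-t^m)$.
By \cite[I.3, Example 3]{Mac},
\begin{equation}\label{qt}
\prod_{(i,j)\in\lambda}\frac{1-qt^{j-i}}{1-\tilde qt^{j-i}}
=\frac{s_\lambda(\bpow(q,t))}{s_\lambda(\bpow(\tilde q,t))}.
\end{equation}
The $q$-derivative at $q=\tilde q=0$ gives the formula
$\sum_{(i,j)\in\lambda} t^{j-i}=p_1\partial_1\log s_\lambda|_{\bpow(0,t)}$ of \cite{NO}. The family in question is
\[
\mathtt F(d;\Delta)=\sum_{\Delta^{(1)},\dots,\Delta^{(k)}}H(d;(d),\Delta^{(1)},\dots,\Delta^{(k)},\Delta)
\prod_{s=1}^k\bpow_{\Delta^{(s)}}(q_s,t_s).
\]
To generate it take $n=0$ and
\[
r(x)=(a+x)\prod_{s=1}^k(a_s+x)\,\frac{1-q_st_s^x}{1-e^{\eta_s}t_s^x},
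\]
regarded as a Laurent series in the $\eta_s$. By Lemma \ref{content}, the coefficient of $a^1$ in $(a)_\lambda$ is
$\varphi_\lambda((d))$. Moreover,
\[
s_\lambda(\bpow(e^\eta,t))=\frac{\eta\, d}{t^d-1}\,\varphi_\lambda((d))\,s_\lambda(\bpow_\infty)+O(\eta^2).
\]
By (\ref{qt}), the coefficient of $a\prod_sa_s/\eta_s$ in $r_\lambda(0)$ is therefore
\[
\varphi_\lambda((d))\prod_{s=1}^k\frac{t_s^d-1}{d}\cdot
\frac{s_\lambda(\bpow(q_s,t_s))}{s_\lambda(\bpow_\infty)}.
\]
Hence, for $1\le d\le N$, the coefficient of $\bpow_\Delta\,a\prod_sa_s/\eta_s$ in $\tau_r$ equals
$\mathtt F(d;\Delta)\prod_s(t_s^d-1)/d$. The last product is a normalization that is not displayed in the
corresponding proposition of \cite{NO}.

\end{document}
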